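\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\PM}{\mathsf{pm}}
\newcommand{\MA}{\mathsf{ma}}

\title{New Lower and Upper Bounds on the Maximum Number of\\ Non-Crossing Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the largest number of non-crossing straight-line perfect matchings on $n$ points in the plane is $\Omega(3.1559^n)$ and $O(8.99^n)$. The previous lower bound, due to Asinowski and Rote, had base $3.0930$, and the upper bound of Sharir and Welzl has base $10.0438$. Our point sets are assembled from the \emph{Koch chains} of Rutschmann and Wettstein. We count their matchings with a polynomial that records unfinished edges on both sides of a chain. For the upper bound, we count short paths in the vertical decomposition of a matching by means of a quadratic potential.
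\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
All point sets in this paper are finite and planar, with no three points collinear. A \emph{matching} is a set of pairwise disjoint segments, called edges, with endpoints in the set. A point that lies on no edge is \emph{free}, and a matching without free points is \emph{perfect}. For even $n$, let $\PM(n)$ be the largest number of perfect matchings of an $n$-point set.

Garc\'ia, Noy, and Tejel~\cite{gnt} obtained $\PM(n)=\Omega^*(3^n)$ from the double chain. Asinowski and Rote~\cite{ar} replaced the edges of the two chains by flat arcs. Arcs with eight edges gave the best lower bound known to us:

\begin{theorem}[\cite{ar}]\label{thm:ar}
For every $\varepsilon>0$ we have $\PM(n)=\Omega((\nu_0-\varepsilon)^n)$, where $\nu_0=\sqrt[8]{(8389+\sqrt{69945633})/2}\approx3.0930$.
\end{theorem}

They suggested trying further levels of arcs, but left such sets unanalyzed. Rutschmann and Wettstein~\cite{rw} later developed a general theory of chains and introduced a self-similar example, the Koch chain, which gave a new lower bound for triangulations. Their counting method is specific to triangulations.

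In the other direction, Sharir and Welzl~\cite{sw} proved $\PM(n)=O(10.0438^n)$. A preprint of You~\cite{you} states slightly stronger forms of their recursions. It gives no explicit base; by our estimate these recursions lead to about $9.7$. The recent upper bounds for triangulations and several other kinds of plane graphs in~\cite{gss} do not include one for matchings.

\paragraph{Our results.}
We improve both bounds.

\begin{theorem}\label{thm:lower}
$\PM(n)=\Omega^*(\nu^n)$ for an explicit algebraic number $\nu\approx3.15598$. In particular, $\PM(n)=\Omega(3.1559^n)$.
\end{theorem}

\begin{theorem}\label{thm:upper}
$\PM(n)=O(8.99^n)$.
\end{theorem}

The exact base remains undetermined.

Theorem~\ref{thm:lower} is proved in Sections~\ref{sec:chains}--\ref{sec:koch}. We borrow from~\cite{ar} the idea of \emph{runners}, which are edges with one end left open, but we allow them on both sides of a chain. Turning a chain upside down then becomes a linear operation on a polynomial in two variables, and gluing two chains becomes a bilinear one. The growth rate of a periodic chain is a root of a quadratic equation. We evaluate it for the Koch chain with $32$ edges; the intermediate results fit into two tables. The Koch chain with $8$ edges, which needs much less calculation, already gives the base $3.117$.

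Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. The framework, in which edges of small rank and free points are removed one at a time, is that of~\cite{sw}. The new ingredients are a rank that treats left and right symmetrically, and Lemma~\ref{lem:paths}, which bounds the number of insertable edges of small rank for all free points together.

\paragraph{Notation.}
The symbol $\Omega^*$ ignores polynomial factors, and $t_+=\max\{t,0\}$. We assume that points have distinct $x$-coordinates. A pair of points \emph{spans} the points that lie strictly between them in $x$-order. Two disjoint pairs \emph{interleave} if each spans exactly one point of the other. Adding two points to the right of a set shows that $\PM(n)\le\PM(n+2)$. Hence it suffices to prove our bounds along an arithmetic progression of even $n$.

\section{Chains and Koch chains}\label{sec:chains}

The notions of this section are taken from~\cite{rw}.

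\begin{definition}
A point set is a \emph{chain} if each pair of its points is \emph{upper} (all points that it spans lie below its segment) or \emph{lower} (all of them lie above). We call this the \emph{type} of the pair. A consecutive pair may be given either type. The \emph{length} of a chain is the number of its points minus one.
\end{definition}

Two segments of a chain with four distinct endpoints cross if and only if they interleave and have the same type. To see this, compare their heights at the two ends of their common $x$-range.

The \emph{flip} $\overline C$ of a chain $C$ is its reflection in a horizontal line; it has all types reversed. The \emph{convex sum} $C\vee D$ is a chain in which the last point of $C$ is identified with the first point of $D$. Pairs within $C$ or within $D$ keep their types, and all pairs spanning the common point are upper. To construct it, use translations, vertical shears, and horizontal scalings to put the end points of $C$ at $(-1,0),(0,0)$ and those of $D$ at $(0,0),(1,0)$. Then apply $(x,y)\mapsto(x,|x|+\varepsilon y)$ with $\varepsilon>0$ small.

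Let $E$ be the chain with two points. The \emph{Koch chains} are
\[
K_0=E,\qquad K_{h+1}=\overline{K_h}\vee\overline{K_h}.
\]
The chain $K_h$ has length $2^h$. It is \emph{symmetric}, in the sense that reversing the order of its points preserves all types.

\section{Matchings with runners on both sides}\label{sec:runners}

\subsection{The runner polynomial}

It is convenient to forget the geometry. A \emph{pattern} is a finite linearly ordered set in which every pair has a type, upper or lower. Every subset of a chain is a pattern.

\begin{definition}
A \emph{runner matching} of a pattern consists of disjoint pairs, called edges, and an upper or a lower \emph{runner} at each remaining point. We require that no two edges of the same type interleave, and that no edge spans a runner of its own type.
\end{definition}

In a chain, a runner can be pictured as a vertical ray that avoids all edges. The runner matchings without runners are exactly the perfect matchings.

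Define polynomials $U_i(u)$ by $U_0=1$, $U_1=u$, and $U_{i+1}=uU_i-U_{i-1}$. These are rescaled Chebyshev polynomials, and they satisfy the classical identities
\begin{equation}\label{eq:cheb}
U_i\,U_{i'}=\sum_{\ell=0}^{\min\{i,i'\}}U_{i+i'-2\ell},\qquad U_i(2)=i+1.
\end{equation}
Let $p_{ij}(X)$ be the number of runner matchings of the pattern $X$ with $i$ upper and $j$ lower runners. The \emph{runner polynomial} of $X$ is
\[
F_X(u,d)=\sum_{i,j}p_{ij}(X)\,U_i(u)\,d^j.
\]
The empty pattern has polynomial $1$, and a single point has polynomial
\[
w:=u+d.
\]
Let $F\mapsto\overline F$ be the linear map that sends $U_i(u)d^j$ to $U_j(u)d^i$. Flipping a pattern replaces $F_X$ by $\overline{F_X}$.

\subsection{Gluing}

We write $XY$ for a pattern that consists of $X$ followed by $Y$.

\begin{lemma}\label{lem:product}
If all pairs with one point in $X$ and one in $Y$ are upper, then $F_{XY}=F_XF_Y$.
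\end{lemma}

\begin{proof}
Take a runner matching of $XY$ with $\ell$ edges between $X$ and $Y$, and replace each of these edges by upper runners at its two ends. No upper edge within $X$ or $Y$ spans a new runner, since it would have interleaved with the removed edge. So we obtain runner matchings of $X$ and of $Y$. The removed edges were nested and spanned no upper runner. Therefore they joined the last $\ell$ upper runners of $X$ to the first $\ell$ upper runners of $Y$.

Conversely, take runner matchings of $X$ and $Y$ with $i$ and $i'$ upper runners. For every $\ell\le\min\{i,i'\}$, joining runners in this way gives a runner matching of $XY$. It has $i+i'-2\ell$ upper runners and retains all lower runners. Now apply~\eqref{eq:cheb}.
\end{proof}

In a convex sum the two parts share a point, and a correction term appears.

\begin{lemma}\label{lem:corner}
Let $XvY$ be a pattern, where $v$ is a single point, in which all pairs with one point in $X$ and one in $Y$ are upper. Then
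\[
F_{XvY}=F_{Xv}F_Y+F_XF_{vY}-wF_XF_Y .
\]
\end{lemma}

\begin{proof}
Obtain $Z_1$ from $Z=XvY$ by making all pairs between $v$ and $Y$ upper. Obtain $Z_2$ by making all pairs between $X$ and $v$ upper, and $Z_0$ by making both changes. The runner matchings in which $v$ is not joined to $Y$ are the same for $Z$ and $Z_1$, and the same for $Z_2$ and $Z_0$. Those in which $v$ is joined to $Y$ are the same for $Z$ and $Z_2$, and the same for $Z_1$ and $Z_0$. Hence $F_Z+F_{Z_0}=F_{Z_1}+F_{Z_2}$. Lemma~\ref{lem:product} gives $F_{Z_1}=F_{Xv}F_Y$, $F_{Z_2}=F_XF_{vY}$, and $F_{Z_0}=wF_XF_Y$.
\end{proof}

The \emph{triple} $(a,b,c)$ of a symmetric chain $C$ consists of the runner polynomials of $C$ with both end points deleted, with one end point deleted, and with none deleted. By Lemma~\ref{lem:corner}, the triple of $C\vee C$ is
\begin{equation}\label{eq:double}
\bigl(\,a(2b-wa),\quad b(b-wa)+ac,\quad b(2c-wb)\,\bigr).
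\end{equation}

\subsection{From runner matchings to perfect matchings}

\begin{proposition}\label{prop:growth}
Let $C$ be a symmetric chain of length $m$, and let $(\alpha,\beta,\gamma)$ be the value of its triple at $(u,d)=(2,1)$. Suppose that the roots $\theta,\theta'$ of
\begin{equation}\label{eq:char}
z^2-(2\beta-3\alpha)\,z-(\alpha\gamma-\beta^2)
\end{equation}
are real, with $\theta>|\theta'|$. Then $\PM(n)=\Omega^*(\theta^{n/m})$.
\end{proposition}

\begin{proof}
Consider the convex sum of $N$ copies of $C$. Let $X$ be this chain with both end points deleted, and let $f_N=F_X(2,1)$. Let $g_N$ be the corresponding value when only the first point is deleted. Since $w(2,1)=3$, appending a copy of $C$ and applying Lemma~\ref{lem:corner} gives
\[
\begin{pmatrix}f_{N+1}\\g_{N+1}\end{pmatrix}
=\begin{pmatrix}\beta-3\alpha&\alpha\\ \gamma-3\beta&\beta\end{pmatrix}
\begin{pmatrix}f_N\\g_N\end{pmatrix}.
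\]
This also holds for $N=0$ if we set $(f_0,g_0)=(0,1)$. The matrix has characteristic polynomial~\eqref{eq:char}, so $f_N=\alpha(\theta^N-\theta'^N)/(\theta-\theta')=\Omega(\theta^N)$.

The chain $X$ has $Nm-1$ points, and $f_N=\sum_{i,j}(i+1)p_{ij}(X)$. Thus $p:=p_{ij}(X)\ge f_N/(Nm)^3$ for some $i,j$. The chain $Y=(X\vee E)\vee X$ consists of two disjoint copies of $X$ as in Lemma~\ref{lem:product}. Joining all $i$ upper runners of one copy to those of the other gives $p_{0,2j}(Y)\ge p^2$, that is, $p_{2j,0}(\overline Y)\ge p^2$. By the same argument, $(\overline Y\vee E)\vee\overline Y$ has at least $p^4=\Omega^*(\theta^{4N})$ perfect matchings. It has $4(Nm-1)$ points.
\end{proof}

For example, let $C$ be an arc of nine points with all pairs lower. Then $\alpha,\beta,\gamma$ are the numbers $\lambda_7=2619$, $\lambda_8=8123$, $\lambda_9=25153$ of~\cite{ar}. The polynomial~\eqref{eq:char} becomes $z^2-8389z+107422$, and we recover the constant $\nu_0$ of Theorem~\ref{thm:ar}.

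\section{Koch chains}\label{sec:koch}

Let $(a_h,b_h,c_h)$ be the triple of $K_h$. We start from $(1,w,w^2)$, and we obtain the triple of $K_{h+1}$ by applying~\eqref{eq:double} to $(\bar a_h,\bar b_h,\bar c_h)$. Let $(\alpha_h,\beta_h,\gamma_h)$ be the value of $(\bar a_h,\bar b_h,\bar c_h)$ at $(2,1)$. We shall apply Proposition~\ref{prop:growth} to $\overline{K_5}$.

\subsection{The first three levels}

With $e=u-d$, the recursion gives
\begin{align*}
(a_1,b_1,c_1)&=(w,\ w^2,\ w^3),\\
(\bar a_1,\bar b_1,\bar c_1)&=(w,\ w^2,\ w^3+e),\\
(a_2,b_2,c_2)&=(w^3,\ w^4+we,\ w^5+2w^2e),\\
(\bar a_2,\bar b_2,\bar c_2)&=(w^3+e,\ \ w^4+2we-1,\ \ w^5+4u^3+3u^2d-3ud^2-4d^3-u-4d).
\end{align*}
One more step yields Table~\ref{tab:three}. For instance, $a_3=w^7+4w^4e+3we^2-2w^3-2e$. Its coefficient of $d^0$ is $u^7+4u^5+u^3-2u=U_7+10U_5+31U_3+34U_1$, which gives the first row for $\bar a_3$.

\begin{table}[ht]
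\centering
\begin{tabular}{|r||l|l|l|}
\hline
$i$&$\bar a_3$ \ ($N=7$)&$\bar b_3$ \ ($N=8$)&$\bar c_3$ \ ($N=9$)\\ \hline
0&1, 10, 31, 34&1, 13, 54, 90, 49&1, 16, 85, 192, 189\\
1&7, 47, 90, 52&8, 71, 192, 200&9, 101, 362, 552, 289\\
2&21, 92, 112&28, 168, 305, 172&36, 282, 704, 712\\
3&35, 97, 63&56, 224, 262&84, 456, 788, 436\\
4&35, 58&70, 182, 113&126, 468, 532\\
5&21, 17&56, 89&126, 312, 190\\
6&7&28, 22&84, 130\\
7&1&8&36, 28\\
8&&1&9\\
9&&&1\\ \hline
\end{tabular}
\caption{The triple of $\overline{K_3}$. Row $i$ lists the coefficients of $U_i(u)d^j$ for $j=N-i$, $N-i-2,\dots$. All other coefficients are zero.}
\label{tab:three}
\end{table}

\subsection{The last two levels}

From here on we need only partial information. For any polynomial $F=\sum p_{ij}U_i(u)d^j$ and $\ell\ge0$, define the \emph{tail}
\[
t_\ell(F)=\sum_{i\ge\ell}\sum_jp_{ij}d^j,
\]
and put $t_{-1}=t_0$. By~\eqref{eq:cheb} and the recursion for $U_i$,
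\begin{equation}\label{eq:tails}
\begin{gathered}
t_0(FG)=\sum_{\ell\ge0}t_\ell(F)\,t_\ell(G),\qquad F(2,d)=\sum_{\ell\ge0}t_\ell(F),\\
t_\ell(wF)=t_{\ell-1}(F)+d\,t_\ell(F)+t_{\ell+1}(F).
\end{gathered}
\end{equation}
Let $T_\ell(F)$ and $S_\ell(F)$ be the value and the derivative of $t_\ell(F)$ at $d=1$. If $t_0(F)=\sum q_jd^j$ and $F(2,d)=\sum r_jd^j$, then $q_j=\sum_ip_{ij}$ and $r_j-q_j=\sum_iip_{ij}$. Hence
\begin{equation}\label{eq:fliptails}
T_\ell(\overline F)=\sum_{j\ge\ell}q_j,\qquad S_\ell(\overline F)=\sum_{j\ge\ell}(r_j-q_j),\qquad \overline F(2,1)=T_0(F)+S_0(F).
\end{equation}

Table~\ref{tab:three}, together with \eqref{eq:double} and \eqref{eq:tails}, determines $t_0(F)$ and $F(2,d)$ for $F=a_4,b_4,c_4$. For instance,
\begin{align*}
t_0(a_4)&=163253+486256d+795853d^2+\dots+15d^{14}+d^{15},\\
a_4(2,d)&=770764+2201614d+3703598d^2+\dots+30d^{14}+d^{15}.
\end{align*}
Then \eqref{eq:fliptails} gives Table~\ref{tab:four}.

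\begin{table}[ht]
\centering\small
\begin{tabular}{|r||r|r||r|r||r|r|}
\hline
$\ell$&$T_\ell(\bar a_4)$&$S_\ell(\bar a_4)$&$T_\ell(\bar b_4)$&$S_\ell(\bar b_4)$&$T_\ell(\bar c_4)$&$S_\ell(\bar c_4)$\\ \hline
0&5436076&18324221&16686810&58803498&51357046&188482934\\
1&5272823&17716710&16221015&57080184&50114069&183511753\\
2&4786567&16001352&14909325&52038522&46314906&168986709\\
3&3990714&13093607&12558254&43486104&39831189&143401626\\
4&2954387&9560245&9644530&32584260&31016845&110535140\\
5&1964905&6104163&6542306&21760436&22003164&76131963\\
6&1123933&3413089&4004544&12727374&13762881&46818237\\
7&574881&1627973&2109310&6544344&7804723&25267147\\
8&244097&667657&998543&2877139&3809503&12025659\\
9&91987&224247&392412&1090585&1678149&4901397\\
10&27127&62721&137401&339102&613455&1726505\\
11&7004&13282&37653&88036&200552&499548\\
12&1269&2208&9069&17338&51304&120998\\
13&196&225&1534&2688&11581&22267\\
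14&16&15&222&256&1836&3235\\
15&1&0&17&16&250&289\\
16&0&0&1&0&18&17\\
17&0&0&0&0&1&0\\ \hline
sum&26475983&86811715&84252946&289439882&268571472&962435424\\ \hline
\end{tabular}
\caption{Tails of the triple of $\overline{K_4}$. The columns $T_\ell$ sum to $\alpha_4,\beta_4,\gamma_4$.}
\label{tab:four}
\end{table}

For the last level, put $\langle F,G\rangle=\overline{FG}(2,1)$. Equations \eqref{eq:tails} and \eqref{eq:fliptails} give
\begin{align*}
\langle F,G\rangle&=\sum_{\ell\ge0}\bigl(T_\ell(F)T_\ell(G)+S_\ell(F)T_\ell(G)+T_\ell(F)S_\ell(G)\bigr),\\
T_\ell(wF)&=T_{\ell-1}(F)+T_\ell(F)+T_{\ell+1}(F),\\
S_\ell(wF)&=S_{\ell-1}(F)+S_\ell(F)+S_{\ell+1}(F)+T_\ell(F).
\end{align*}
Inserting Table~\ref{tab:four}, we find
\begin{equation}\label{eq:five}
\begin{aligned}
\alpha_5&=\langle\bar a_4,\,2\bar b_4-w\bar a_4\rangle&&=2772.63\ldots\cdot10^{12},\\
\beta_5&=\langle\bar b_4,\,\bar b_4-w\bar a_4\rangle+\langle\bar a_4,\bar c_4\rangle&&=8848.04\ldots\cdot10^{12},\\
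\gamma_5&=\langle\bar b_4,\,2\bar c_4-w\bar b_4\rangle&&=28249.15\ldots\cdot10^{12}.
\end{aligned}
\end{equation}
The same formulas, applied one level earlier, give $\alpha_4,\beta_4,\gamma_4$ directly from Table~\ref{tab:three}. The results agree with the column sums of Table~\ref{tab:four}, which is a check on that table.

\subsection{Asymptotic growth constants}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By~\eqref{eq:five}, we have $2\beta_5-3\alpha_5>9.378\cdot10^{15}$ and $\alpha_5\gamma_5-\beta_5^2>0$. Thus Proposition~\ref{prop:growth} applies to $\overline{K_5}$, with
\[
\theta>9.378\cdot10^{15}>3.1559^{32}.
\]
We take $\nu=\theta^{1/32}$. Numerically, $\theta\approx9.3821\cdot10^{15}$ and $\nu\approx3.15598$.
\end{proof}

Table~\ref{tab:growth} shows the bases obtained from all five levels.

\begin{table}[ht]
\centering
\begin{tabular}{|c||r|r|r||c|}
\hline
$h$&$\alpha_h$&$\beta_h$&$\gamma_h$&$\theta^{1/2^h}$\\ \hline
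1&3&9&28&3.0532\\
2&28&86&271&3.0812\\
3&2673&8454&26866&3.1177\\
4&26475983&84252946&268571472&3.1398\\
5&\multicolumn{3}{c||}{see~\eqref{eq:five}}&\textbf{3.1560}\\ \hline
\end{tabular}
\caption{Rounded bases given by $\overline{K_h}$. The first row is the constant of the zigzag chain in~\cite{ar}.}
\label{tab:growth}
\end{table}

\section{The upper bound}\label{sec:upper}

\subsection{Ranks and the cell graph}

Let $M$ be a matching with $m$ edges and $s=n-2m$ free points on an $n$-point set $P$. A segment is \emph{insertable} if it joins two free points and crosses no edge of $M$. Let $e$ be an edge of $M$ or an insertable segment. A point of $P$ is \emph{visible} from $e$ if it is spanned by $e$ and the open vertical segment between it and $e$ meets no edge of $M$.

The \emph{rank} of $e$ is the number of points visible from $e$. The \emph{left rank}, which is the notion used in~\cite{sw}, counts only the visible points that are free or left endpoints of edges. Neither number changes when $e$ itself is inserted or removed. Each point is visible from at most one edge above it and one below it. Hence
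\begin{equation}\label{eq:ranksum}
\sum_{e\in M}\operatorname{rank}(e)\le2n,\qquad\sum_{e\in M}\operatorname{left\ rank}(e)\le2(m+s).
\end{equation}

Through each point of $P$ draw a vertical wall, extending in both directions to the next edge or to infinity. The walls and edges cut the plane into cells. The \emph{cell graph} has vertex set $P$ and one arc for each cell, directed from the point on its left wall to the point on its right wall. The leftmost cell gives an arc without a tail, and the rightmost one an arc without a head. The graph is acyclic, and the pair (in-degree, out-degree) is $(1,2)$ at a left endpoint, $(2,1)$ at a right endpoint, and $(1,1)$ at a free point.

A \emph{free path} is a directed path with at least one arc whose first and last vertices are free. An insertable segment crosses exactly the walls of the points visible from it. It therefore traces a free path whose interior vertices are these points. Different segments trace different paths. For a path $\pi$, let $|\pi|$ be the number of its interior vertices, and let $|\pi|_L$ be the number of those that are not right endpoints.

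\subsection{Counting short paths}

The first estimate is due to Sharir and Welzl. We include the short proof.

\begin{lemma}[\cite{sw}]\label{lem:sw}
The sum of $(4-|\pi|_L)_+$ over all free paths $\pi$ is at most $12s$.
\end{lemma}

\begin{proof}
Let $g_k(e)$ be the sum of $(k-|\pi|_L)_+$ over the paths that begin with the arc $e$ and end at a free vertex. Then $g_0(e)=0$. For $k\ge1$, the value $g_k(e)$ equals
\[
k+g_{k-1}(e'),\qquad g_{k-1}(e')+g_{k-1}(e''),\qquad\text{or}\qquad g_k(e'),
\]
according as the head of $e$ is free, a left endpoint, or a right endpoint. Here $e'$ and $e''$ are the arcs leaving the head. Induction from right to left bounds $g_1,g_2,g_3,g_4$ by $1,3,6,12$. Now sum $g_4$ over the arcs that leave free vertices.
\end{proof}

For the symmetric rank, a single free vertex can start many short paths. The next lemma shows that this cannot happen for all free vertices at once. (You~\cite{you} also averages over free points, using the left rank and a different argument.)

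\begin{lemma}\label{lem:paths}
Let $W_k$ be the sum of $(k-|\pi|)_+$ over all free paths $\pi$. Then $W_9\le51s$ and $W_{10}\le69.5s$.
\end{lemma}

\begin{proof}
Fix $k\in\{9,10\}$ and put $\lambda=2^{(k-3)/2}$. For an arc $e$, let $N_e(j)$ be the number of paths that start at a free vertex, end with the arc $e$, and have at most $j$ interior vertices. For $j<0$ this number is $0$. If the head of $e$ is free, the paths that end there contribute $\sum_{j=0}^{k-1}N_e(j)$ to $W_k$. Define two potentials,
\[
\Phi^+(e)=\lambda\sum_{j=0}^{k-1}2^{-j}N_e(j)^2,\qquad
\Phi^-(e)=\lambda\sum_{j=0}^{k-2}2^{-j}N_e(j)^2\le\Phi^+(e).
\]

\emph{Matched vertices.}
For an arc $e'$ that leaves a matched vertex, $N_{e'}(j)$ is the sum of $N_e(j-1)$ over the entering arcs $e$. We claim that
\begin{equation}\label{eq:matched}
\sum_{e'\text{ leaving}}\Phi^+(e')\le\sum_{e\text{ entering}}\Phi^-(e).
\end{equation}
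At a left endpoint, each of the two terms on the left is half of the right-hand side. At a right endpoint, the claim follows from $(y+y')^2\le2y^2+2y'^2$.

\emph{Runs.}
A \emph{run} is a maximal directed path all of whose vertices are free, possibly a single vertex. The runs partition the free vertices. Consider a run with $\kappa$ vertices, entering arc $e$, and leaving arc $e'$, and write $y_j=N_e(j)$. By maximality, $y_j=0$ for $j\le0$. On the arc that follows the first $i$ vertices of the run, the path count is $y_{j-i}+\min\{j+1,i\}$ for $j\ge0$. Therefore the paths ending in the run contribute
\[
V=I_\kappa+\sum_{j=1}^{k-1}\min\{\kappa,k-j\}\,y_j,\qquad\text{where}\quad I_\kappa=\sum_{i=0}^{\kappa-1}\sum_{j=0}^{k-1}\min\{j+1,i\},
\]
to $W_k$. With $r=(k-2-\kappa)_+$, we also get
\[
\Phi^-(e')=\lambda A_\kappa+\lambda\sum_{j=1}^r2^{-j-\kappa}(y_j+\kappa)^2,\qquad\text{where}\quad
A_\kappa=\sum_{j=0}^{\min\{\kappa,k-2\}}2^{-j}\min\{j+1,\kappa\}^2.
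\]
In $V+\Phi^-(e')-\Phi^+(e)$ the variables $y_j$ are separated, and each occurs in a concave quadratic. We maximize these over the reals, using $\lambda^2=2^{k-3}$. For $1\le j\le r$,
\[
\kappa y_j+\lambda2^{-j-\kappa}(y_j+\kappa)^2-\lambda2^{-j}y_j^2\le\frac{\kappa^2}{2^\kappa-1}\bigl(\lambda2^{-j}+1+\lambda2^{-(r+1-j)}\bigr).
\]
For $r<j\le k-1$,
\[
\min\{\kappa,k-j\}\,y_j-\lambda2^{-j}y_j^2\le\lambda2^{-(k-1-j)}\min\{\kappa,k-j\}^2,
\]
and the right-hand sides of the latter inequalities sum to $\lambda A_\kappa$. Altogether,
\begin{equation}\label{eq:run}
V+\Phi^-(e')-\Phi^+(e)\le R_\kappa:=I_\kappa+2\lambda A_\kappa+\frac{\kappa^2}{2^\kappa-1}\bigl(2\lambda(1-2^{-r})+r\bigr).
\end{equation}

\emph{Summation.}
Add \eqref{eq:matched}, with all terms moved to the left, over all matched vertices, and \eqref{eq:run} over all runs. No arc joins two runs. An arc between a run and a matched vertex appears with the same potential at both ends, and it cancels. An arc between two matched vertices contributes $\Phi^+-\Phi^-\ge0$. The arc without a tail has potential $0$, and the arc without a head contributes a non-negative term. Hence $W_k$ is at most the sum of $R_\kappa$ over all runs.

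It remains to show that $R_\kappa\le51\kappa$ for $k=9$ and $R_\kappa\le69.5\kappa$ for $k=10$. For $\kappa\le7$ this is seen from the following table, in which $R_\kappa$ is rounded up.
\[
\begin{array}{|cc||c|c|c|c|c|c|c|}
\hline
&\kappa&1&2&3&4&5&6&7\\ \hline
&A_\kappa&3/2&4&51/8&33/4&307/32&21/2&1419/128\\ \hline
k=9&I_\kappa&0&9&26&50&80&115&154\\
&R_\kappa&45.8&100.4&152.5&200.2&244.8&288.2&331.4\\ \hline
k=10&I_\kappa&0&10&29&56&90&130&175\\
&R_\kappa&63.4&138.3&207.9&269.6&325.5&378.5&430.6\\ \hline
\end{array}
\]
For $\kappa\ge8$ we have $r=0$, $A_\kappa<\sum_{j\ge0}2^{-j}(j+1)^2=12$, and $I_\kappa\le I_7+(\kappa-7)k(k+1)/2$. This gives $R_\kappa\le346+45(\kappa-7)$ for $k=9$ and $R_\kappa\le447+55(\kappa-7)$ for $k=10$, which suffices.
\end{proof}

\subsection{Recursion}

Let $\MA(n,m)$ be the largest number of matchings with $m$ edges on a set of $n$ points.

\begin{proposition}\label{prop:rec}
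Let $m\ge1$ and $s=n-2m\ge0$. Then
\begin{align}
(n-3s)\,\MA(n,m)&\le12\,(s+2)\,\MA(n,m-1),\label{eq:r1}\\
(5n-9s)\,\MA(n,m)&\le102\,(s+2)\,\MA(n,m-1),\label{eq:r2}\\
(6n-10s)\,\MA(n,m)&\le139\,(s+2)\,\MA(n,m-1),\label{eq:r3}
\end{align}
and, if $s\ge1$,
\begin{equation}\label{eq:r4}
s\cdot\MA(n,m)\le n\cdot\MA(n-1,m).
\end{equation}
\end{proposition}

\begin{proof}
Fix a point set. Sum $(k-\operatorname{rank}(e))_+$ over all pairs $(M,e)$, where $M$ is a matching with $m$ edges and $e\in M$. By~\eqref{eq:ranksum}, each $M$ contributes at least $km-2n$. Alternatively, group the pairs by the matching $M\setminus\{e\}$, which has $s+2$ free points and for which $e$ is insertable. By Lemma~\ref{lem:paths}, each group contributes at most $51(s+2)$ if $k=9$, and at most $69.5(s+2)$ if $k=10$. Multiplying by $2$ gives \eqref{eq:r2} and \eqref{eq:r3}.

The same argument with the left rank, $k=4$, and Lemma~\ref{lem:sw} gives~\eqref{eq:r1}. For~\eqref{eq:r4}, count the pairs consisting of a matching and one of its free points, and delete that point.
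\end{proof}

\subsection{Analysis of the recursion}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $n$ be a multiple of $28$. We start from $\PM(n)=\MA(n,n/2)$ and proceed in two phases.

In the first phase we remove edges until the fraction $\sigma=s/n$ of free points reaches $3/7$. We use \eqref{eq:r1} for $0\le\sigma<3/14$, then \eqref{eq:r2} for $3/14\le\sigma<5/14$, and finally \eqref{eq:r3}. Each step increases $\sigma$ by $2/n$, so the logarithm of the product of all factors is a Riemann sum. Thus
\[
\ln\PM(n)\le\ln\MA(n,2n/7)+\tfrac n2(J_1+J_2+J_3)+o(n),
\]
where
\[
J_1=\int_0^{3/14}\!\ln\frac{12\sigma}{1-3\sigma}\,d\sigma,\qquad
J_2=\int_{3/14}^{5/14}\!\ln\frac{102\sigma}{5-9\sigma}\,d\sigma,\qquad
J_3=\int_{5/14}^{3/7}\!\ln\frac{139\sigma}{6-10\sigma}\,d\sigma.
\]
These integrals are elementary, and $J_1<0.0799$, $J_2<0.3552$, $J_3<0.2340$.

In the second phase we keep $\sigma$ near $3/7$. We pass from $\MA(7i,2i)$ to $\MA(7(i-1),2(i-1))$ by two applications of \eqref{eq:r3} and seven applications of \eqref{eq:r4}. As $i\to\infty$, the factor in each of the former tends to $139/4$, and the factor in each of the latter tends to $7/3$. Repeating this until $i$ is a constant, we obtain
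\[
\ln\MA(n,2n/7)\le n\Bigl(\tfrac27\ln\tfrac{139}4+\ln\tfrac73\Bigr)+o(n)\le1.8611\,n+o(n).
\]
Together, $\ln\PM(n)\le2.1957\,n+o(n)$. Since $\ln8.99>2.1961$, the theorem follows.
\end{proof}

\section{Concluding remarks}

\subsection{The remaining gap}

Placing two point sets side by side shows that $\PM(n+n')\ge\PM(n)\PM(n')$. Hence the limit $\mu=\lim\PM(n)^{1/n}$ over even $n$ exists, and our results say that
\[
3.1559<\mu<8.99 .
\]
We do not expect either bound to be tight.

\subsection{Summary and Outlook}

Proposition~\ref{prop:growth} turns a symmetric chain into a lower bound by a finite computation. The bases in Table~\ref{tab:growth} are still increasing at $h=5$. A rough extrapolation suggests a limit between $3.17$ and $3.18$, but we have not proved this, nor that the bases keep increasing. We also do not know whether chains can attain $\mu$.

As for the upper bound, the empty matching shows that the constants in Lemma~\ref{lem:paths} cannot be lowered below $45$ and $55$, so only limited room is left there. The proof of that lemma uses nothing about the cell graph except acyclicity and the degrees. A much smaller base will probably require making more use of the straightness of the edges.

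\end{document}
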